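\documentclass{amsart}
\usepackage[margin=30truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{The undirected orthonormal Mizohata--Takeuchi problem for $p\leq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bennett, Bez, Guti\'errez, Nakamura and Oliveira proposed that the weighted intensities of an orthonormal system of monochromatic waves are controlled in $\ell^p$ by the $L^p$ norm of the X-ray transform of the weight, and that for complete systems the inequality is reversed when $p<1$. We settle the undirected form of their problem for all $0<p\leq 2$. For $1\leq p\leq 2$ the inequality holds globally and without loss, in every dimension and for every compact smooth hypersurface of nonvanishing curvature. Only the two endpoints were known. The main ingredient is a multiscale inequality of Besicovitch type for the X-ray transform of a nonnegative weight. For $0<p<1$ we show that the reverse inequality is false.
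\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Weighted extension inequalities}
Let $S\subset\R^n$ be a compact hypersurface with surface measure $\mathrm{d}\sigma$, and let
$$\widehat{g\mathrm{d}\sigma}(x)=\int_S g(\xi)e^{-2\pi ix\cdot\xi}\dd\sigma(\xi)$$
be its extension operator. Since such waves carry their energy along rays, one would like to control the integral of $|\widehat{g\mathrm{d}\sigma}|^2$ against a weight $w\geq0$ by the X-ray transform
$$Xw(\omega,v)=\int_\R w(v+t\omega)\dd t,\qquad \omega\in\mathbb{S}^{n-1},\ v\in\langle\omega\rangle^\perp .$$
The Mizohata--Takeuchi conjecture (see \cite{BRV}) asserted that $\|Xw\|_\infty\|g\|_2^2$ provides this control. On a ball of radius $R$, and for strictly convex $S$ of nonvanishing curvature, Carbery, Iliopoulou and Wang \cite{CIW} proved it up to a factor $R^{\frac{n-1}{n+1}+\varepsilon}$. Cairo \cite{C} showed that some loss is unavoidable. A power loss was then found for certain hypersurfaces in \cite{CZ}, and very recently for all smooth non-flat ones in \cite{CFKOZZ}. It is therefore natural to ask which global inequalities with a purely geometric right-hand side are true.

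\subsection{Orthonormal systems}
Motivated by the restriction theorems of Frank and Sabin \cite{FS}, Bennett, Bez, Guti\'errez, Nakamura and Oliveira \cite{BBGNO} proposed a family of such inequalities. In undirected form, meaning that all lines are counted on the right, they read
\begin{equation}\label{main}
\sum_j\Bigl(\int_{\R^n}|\widehat{g_j\mathrm{d}\sigma}|^2w\Bigr)^p\lesssim\|Xw\|_p^p,
\end{equation}
where $(g_j)$ is orthonormal in $L^2(S)$.

\medskip
\noindent\textbf{The sphere.}
The case $p=1$ of \eqref{main} is Bessel's inequality, and the main results of \cite{BBGNO} concern $p=2$, where both sides can be computed with the Fourier transform. The range $1<p<2$ is left open there. The substitute obtained in \cite[Section 5.1]{BBGNO} has the larger, non-geometric norm $\|(-\Delta)^{-1/(2p')}w\|_p$ in place of $\|Xw\|_p$. Our main result is the inequality itself.

\begin{theorem}\label{thm:sphere}
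Let $n\geq2$ and $1\leq p\leq2$. Then \eqref{main} holds for all orthonormal sequences in $L^2(\mathbb{S}^{n-1})$ and all weights $w\geq0$, with a constant depending only on $n$.
\end{theorem}

For $p<1$ it is observed in \cite[Section 5.3]{BBGNO} that \eqref{main} fails. It is suggested there that the reverse inequality may hold for complete sequences, as it does for $p=1$, for hyperplanes, and in the limit $p\to0$. This is not so.

\begin{theorem}\label{thm:reverse}
Let $n\geq2$, $0<p<1$ and $\varepsilon>0$. There are a bounded, compactly supported weight $w\geq0$ and an orthonormal basis $(g_j)$ of $L^2(\mathbb{S}^{n-1})$ such that
$$\sum_j\Bigl(\int_{\R^n}|\widehat{g_j\mathrm{d}\sigma}|^2w\Bigr)^p<\varepsilon\|Xw\|_p^p.$$
\end{theorem}

\noindent\textbf{Other hypersurfaces and the paraboloid.}
Theorem \ref{thm:sphere} follows from a stronger statement, which compares the two sides at each height separately. Let
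$$\psi(t)=t^2\quad(0\leq t\leq1),\qquad \psi(t)=2t-1\quad(t\geq1).$$

\begin{theorem}\label{thm:psi}
Let $S$ be a compact piece of a smooth hypersurface in $\R^n$ with nonvanishing gaussian curvature. For all orthonormal sequences $(g_j)$ in $L^2(S)$ and all weights $w\geq0$,
\begin{equation}\label{psi}
\sum_j\psi\Bigl(\int_{\R^n}|\widehat{g_j\mathrm{d}\sigma}|^2w\Bigr)\leq C_S\int_{\mathbb{S}^{n-1}}\int_{\langle\omega\rangle^\perp}\psi(Xw(\omega,v))\dd v\dd\omega .
\end{equation}
Consequently \eqref{main} holds on $S$ for $1\leq p\leq 2$, with constant $C_S$.
\end{theorem}

To deduce the last assertion, apply \eqref{psi} to $w/\lambda$ and use $\int_0^\infty\psi(t/\lambda)\lambda^{p-1}\dd\lambda=c_pt^p$ for $1<p<2$. The endpoints are the limits $\lambda\to0,\infty$.

The proof retains some localisation in direction. For example, let
$$u_j(x,t)=\int_{\R^d}\widehat{u}_{j,0}(\xi)e^{2\pi i(x\cdot\xi-t|\xi|^2/2)}\dd\xi$$
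be Schr\"odinger waves whose data are orthonormal and have Fourier support in a ball $B(\xi_0,b)$. Then \eqref{local} below, together with galilean invariance and scaling, gives the weighted Strichartz estimate
$$
\sum_j\Bigl(\int_{\R^{d+1}}|u_j|^2w\Bigr)^p\leq C_d\iint\Bigl(\int_\R w(v+t\tau,t)\dd t\Bigr)^pe^{-|\tau-\xi_0|/b}\dd v\dd\tau,\qquad1\leq p\leq2,
$$
where the norm in the exponential weight is the maximum norm.

\subsection{Contextual remarks}
We do not treat $p>2$; by \cite{CFKOZZ}, inequality \eqref{main} fails for all large $p$. Nor do we treat the directed form in \cite{BBGNO}, where the directions are restricted to an arbitrary set.

Theorem \ref{thm:sphere} has an optical interpretation. If $2\leq q\leq\infty$ and $\lambda_j\geq0$, there is a \emph{nonnegative} function $h$ on the space of lines with
$$\varrho:=\sum_j\lambda_j|\widehat{g_j\mathrm{d}\sigma}|^2\leq X^*h\quad\text{a.e.},\qquad\|h\|_q\lesssim\|(\lambda_j)\|_{\ell^q}.$$
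Indeed, the functional $G\mapsto\sup\{\int\varrho w:w\geq0,\ Xw\leq G\}$ is superlinear on the positive cone of $L^{q'}$. By \eqref{main} it is at most $C\|(\lambda_j)\|_{\ell^q}\|G\|_{q'}$, and the Hahn--Banach theorem provides a linear functional $h$ in between. The Wigner distributions used in \cite{BBGNO} represent $\varrho$ exactly, but they change sign.

One cannot prove \eqref{psi} by splitting $w$ into a part estimated with $p=1$ and a part estimated with $p=2$. Take the indicator function $w$ of the slab $[0,R]^{n-1}\times[0,1]$, and $\lambda=\log R$. Then $\int\psi(Xw/\lambda)\sim R^{n-1}\lambda^{-2}\log\lambda$, whereas any splitting into nonnegative parts has $\|Xw_1\|_1/\lambda+\|Xw_2\|_2^2/\lambda^2\gtrsim R^{n-1}/\lambda$. What has to be removed is a set of directions depending on the point, and waves at distance $r$ cannot resolve angles below $r^{-1/2}$. We must therefore show that overlaps of $w$ in thick tubes, summed over all scales, are witnessed by a comparable amount of overlap on exact lines. This is Theorem \ref{thm:geo}.

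At a single scale we use the idea behind Besicovitch's points of radiation (see \cite[Chapter 18]{Ma}). Related comparisons between conical energies and projections appear in the work of Martikainen and Orponen \cite{MO}, Chang and Tolsa \cite{CT}, and D\k{a}browski \cite{Da}. These assume $L^2$ bounds over an interval of directions, or Ahlfors regularity, neither of which is available here. We also use the random grids of Nazarov, Treil and Volberg \cite{NTV}. The proof of Theorem \ref{thm:reverse} combines a weight in the spirit of \cite{C} with the classical Venetian blind construction (see \cite{Fa}).

\medskip
\noindent\textbf{The structure of the paper.}
In Section \ref{sec:tubes} we formulate the geometric inequality, and in Section \ref{sec:schatten} we deduce Theorem \ref{thm:psi} from it. Sections \ref{sec:block} and \ref{sec:sum} contain its proof. Theorem \ref{thm:reverse} is proved in Section \ref{sec:reverse}.

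\section{Lines and tubes}\label{sec:tubes}

\subsection{Reductions}
For a positive operator $T$ let $\Psi(T)=\tr\psi(T)$. This is the supremum of $\sum_j\psi(\langle Tg_j,g_j\rangle)$ over orthonormal sequences. Hence $\Psi$ is monotone and convex, and
\begin{equation}\label{Psi}
\Psi(T+T')\leq2\Psi(T)+2\Psi(T'),\qquad\Psi(T)\leq\min(2\tr T,\ \tr T^2).
\end{equation}

Put $d=n-1$ and write $x=(x',t_x)\in\R^d\times\R$. Until Section \ref{sec:reverse} we use the maximum norm, so that balls are cubes. A \emph{flag} is a pair $(x,\tau)\in\R^n\times\R^d$. It determines the line through $x$ with direction $(\tau,1)$ and intercept $v=x'-t_x\tau$, so functions of $(v,\tau)$ may be regarded as functions of flags. We write $\tau_{xy}=(y'-x')/(t_y-t_x)$ and
$$F_w(v,\tau)=\int_\R w(v+t\tau,t)\dd t,\qquad\mathrm{d}\gamma=e^{-|\tau|}\dd\tau,\qquad\cD=\iint\psi(F_w)\dd v\dd\gamma .$$
By a change of variables, $\cD$ is at most a constant times the integral in \eqref{psi}.

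By \eqref{Psi}, a partition of unity and a rotation, it suffices to treat a patch $\xi(\tau)$ of $S$, parametrised so that $(\tau,1)$ is normal at $\xi(\tau)$. Fix $a\in C_c^\infty$ supported in the parameter domain, and set
$$e_x(\tau)=a(\tau)e^{2\pi ix\cdot\xi(\tau)},\qquad T_w=\int w(x)\,e_x\otimes e_x\dd x\quad\text{on }L^2(\mathrm{d}\tau),$$
where $e\otimes e=\langle\cdot,e\rangle e$. We shall prove that
\begin{equation}\label{local}
\Psi(T_w)\lesssim\cD .
\end{equation}

By monotone convergence we may take $w$ bounded and compactly supported. The functions $x\mapsto\langle g,e_x\rangle$ have Fourier support in a fixed ball, so $T_w\lesssim T_{w*\Phi}$ for $\Phi=\langle x\rangle^{-n-1}$. By Jensen's inequality this convolution increases $\cD$ by at most a constant factor. We may therefore assume that $w$ is positive, bounded and integrable, and that $|\partial^\alpha w|\leq C_\alpha w$ for all $\alpha$. Then $F_w\gtrsim w(x)$ at flags with $|\tau|\leq1$, and so
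\begin{equation}\label{bottom}
\int\psi(w)\dd x\lesssim\cD<\infty.
\end{equation}

\subsection{Tube energies}
For $\delta>0$ and $J\subset\R$ let
$$\nu_\delta[w](x,\tau;J)=(2\delta)^{-d}\int_{\{y\,:\,t_y\in J,\ |y'-x'-(t_y-t_x)\tau|\leq\delta\}}w(y)\dd y,$$
and let $\nu_0$ be the corresponding line integral. We omit $J$ when $J=\R$, and write $\nu_\delta[w](x,\tau;R_1,R_2)$ when $J=\{R_1\leq|t-t_x|\leq R_2\}$. Since $s\min(t,1)\leq\psi(s)+\psi(t)$, Jensen's inequality gives, for all $\tau$ and $\delta\geq0$,
\begin{equation}\label{trivial}
\int\min(\nu_\delta[w](x,\tau),1)\,w(x)\dd x\leq2\int\psi(F_w(v,\tau))\dd v .
\end{equation}

Let $q=1.1$, $r_j=2^{\lfloor q^j\rfloor}$ and $\Delta_j=r_{j-2}$. We always take $j\geq j_0$, where $j_0$ is a large constant, so that
\begin{equation}\label{scales}
r_{j+2}/r_j\leq r_{j-1}^{1/3},\qquad\Delta_j/r_{j-1}\ll1/r_{j-30},\qquad r_{j-40}^2\ll r_{j-30}.
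\end{equation}
We damp the flags that have already met a lot of mass at much smaller scales, by setting
$$\kappa_j(x,\tau)=\bigl(1+\nu_0[w](x,\tau;0,r_{j-40})\bigr)^{-2},\qquad w_j(x,\tau)=w(x)\kappa_j(x,\tau).$$
The weights $w_j$ decrease with $j$. They change by at most a constant factor when $x'$ moves by $O(1)$ or $\tau$ moves by $O(1/r_{j-40})$, and $|\partial_\tau^\alpha\kappa_j|\lesssim r_{j-40}^{|\alpha|}\kappa_j$. In $\nu_\delta[w_j](x,\tau;\cdot)$ and $F_{w_j}(v,\tau)$ the weight is understood to be $w_j(\cdot,\tau)$.

Take a randomly translated dyadic grid on $\R$, and let $\mathbf{J}_j(x)$ be its interval of length $8r_j$ containing $t_x$. Define
$$\cE_j(\delta)=\E\iint\min\Bigl(\nu_\delta[w_j]\bigl(x,\tau;\{t\in\mathbf{J}_j(x):|t-t_x|\geq r_{j-1}/2\}\bigr),1\Bigr)w_j\dd x\dd\gamma,\qquad\cE_j=\cE_j(\Delta_j).$$
By \eqref{trivial}, $\cE_j\lesssim\cD$ for each $j$. The geometric heart of the paper is that the sum obeys the same bound.

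\begin{theorem}\label{thm:geo}
We have $\sum_{j\geq j_0}\cE_j\lesssim\cD$.
\end{theorem}

The next lemma allows us to change the width of the tubes.

\begin{lemma}[Crowded balls]\label{lem:crowd}
Let $V=\int\one_b\dd\mu(b)$ be a positive superposition of balls $b\subset\R^d$ of bounded radius, and let $C\geq1$. Suppose that $g\geq0$ is constant up to a bounded factor on each $5Cb$. Call $b$ \emph{crowded} if $V>1$ on more than half of $b$. Then
$$\int_{b\text{ not crowded}}\Bigl(\int_bg\Bigr)\dd\mu(b)+\int_{\bigcup_{b\text{ crowded}}Cb}g\lesssim_C\int\min(V,1)g .$$
\end{lemma}

\begin{proof}
The first term is $\lesssim\int_{V\leq1}Vg$. By the Vitali covering lemma the second is $\lesssim_C\int_{V>1}g$.
\end{proof}

For fixed $x$, a point $y$ contributes to $\nu_\delta[w_j]$ on the ball of slopes $B(\tau_{xy},\delta/|t_y-t_x|)$. Up to constants, the integral of this contribution does not depend on $\delta\in(0,C\Delta_j]$. Lemma \ref{lem:crowd}, applied to the balls with $\delta=\Delta_j$, therefore gives $\cE_j(\delta)\lesssim\cE_j$ for all such $\delta$. With probability $1/2$ the interval $\mathbf{J}_j(x)$ contains $[t_x-2r_j,t_x+2r_j]$, and so
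\begin{equation}\label{one}
\iint\min\bigl(\nu_\delta[w_j](x,\tau;r_{j-1}/2,2r_j),1\bigr)w_j\dd x\dd\gamma\lesssim\cE_j,\qquad0<\delta\leq C\Delta_j .
\end{equation}
Since $w_j$ decreases with $j$, it follows that for $j_0\leq i\leq j$ and $0<\delta\leq C\Delta_i$,
\begin{equation}\label{several}
\E\iint\min\Bigl(\nu_\delta[w_j]\bigl(x,\tau;\{t\in\mathbf{J}_j(x):|t-t_x|\geq r_{i-1}\}\bigr),1\Bigr)w_j\dd x\dd\gamma\lesssim\cE_i+\dots+\cE_j .
\end{equation}

\section{From tube energies to Schatten norms}\label{sec:schatten}
Here we deduce \eqref{local} from Theorem \ref{thm:geo}.

\subsection{Separating the scales}
Take a randomly translated dyadic grid in $\R^n$, and let $\cQ_i$ be its cubes of side $r_i$. Put $i_0=j_0+2$. Let $\tilde w$ be the restriction of $w$ to those $x$ with $w(x)\leq1$ which, for every $i\geq i_0$, lie at distance at least $r_{i-1}$ from the boundaries of the cubes in $\cQ_i$. The condition on distances holds with probability at least $1/2$. By \eqref{Psi}, \eqref{bottom} and convexity, $\Psi(T_w)\lesssim\cD+\E\Psi(T_{\tilde w})$. We now fix the grid, and note that $\int\tilde w^2\lesssim\cD$.

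\subsection{Angular cutoffs}
For $Q\in\cQ_{j-2}$ with $\int_Q\tilde w>0$ put
$$m_j(Q,\tau)=\int_Q\tilde w\,\kappa_j(\cdot,\tau),\qquad\alpha_{j,Q}(\tau)^2=\frac{\int_Q\tilde w\,\kappa_j(\cdot,\tau)}{\int_Q\tilde w\,\kappa_{j-1}(\cdot,\tau)}\leq1,$$
where $\kappa_{j_0-1}$ is to be read as $1$. Write $\alpha_{j,x}=\alpha_{j,Q}$ for $x\in Q$, and $\bar\alpha_{j,x}=\prod_{j_0\leq i\leq j}\alpha_{i,x}$. By induction on $j$, and by differentiating $\log\bar\alpha_{j,x}$, we obtain
\begin{equation}\label{match}
\int_Q\tilde w(x)\bar\alpha_{j,x}(\tau)^2\dd x=m_j(Q,\tau),\qquad|\partial^\alpha\bar\alpha_{j,x}|\lesssim r_{j-40}^{|\alpha|}\bar\alpha_{j,x}.
\end{equation}

Call $Q'\in\cQ_{j-2}$ a \emph{partner} of $Q$ if some $x\in Q$ and $y\in Q'$ satisfy $r_{j-1}<|t_y-t_x|\leq r_j$ and $\tau_{xy}\in\supp a$. All slopes between $Q$ and $Q'$ then lie in a ball $b=b(Q,Q')$ of radius $\sim\Delta_j/|t_y-t_x|$, whose centre we denote by $\tau_b$. Let
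$$V_Q=\Delta_j^{-d}\sum_{Q'}m_j(Q',\tau_b)\one_b,$$
the sum being over partners. For every $x\in Q$ we have $V_Q(\tau)\lesssim\nu_{C\Delta_j}[w_j](x,\tau;r_{j-1}/2,2r_j)$. Let $Z_Q$ be the union of the triples of the balls that are crowded for $V_Q$. By Lemma \ref{lem:crowd} and \eqref{one},
\begin{equation}\label{cost}
\sum_Q\ \sum_{Q':\,b\text{ not crowded}}m_j(Q,\tau_b)m_j(Q',\tau_b)\frac{|b|}{\Delta_j^d}+\sum_Q\int_{Z_Q}m_j(Q,\tau)\dd\tau\lesssim\cE_j .
\end{equation}
Choose smooth functions $0\leq\beta_{j,Q}\leq1$ that vanish near the crowded balls, equal $1$ off $Z_Q$, and satisfy $|\partial^\alpha\beta_{j,Q}|\lesssim(r_j/\Delta_j)^{|\alpha|}$. Write $\beta_{j,x}=\beta_{j,Q}$ for $x\in Q$, and set
$$\chi_{j,x}=\prod_{j_0\leq i\leq j}\alpha_{i,x}\beta_{i,x},\qquad\chi_x=\lim_{j\to\infty}\chi_{j,x}.$$
Let $T'$ and $T''$ be defined as $T_{\tilde w}$ is, but with $e_x$ replaced by $\chi_xe_x$ and $(1-\chi_x)e_x$ respectively. Then $T_{\tilde w}\leq2T'+2T''$, so it remains to bound $\tr T''$ and $\|T'\|_{HS}^2$.

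\subsection{The trace}
We have $(1-\chi_x)^2\leq1-\chi_x^2$ and
$$\chi_{j-1,x}^2-\chi_{j,x}^2\leq(\bar\alpha_{j-1,x}^2-\bar\alpha_{j,x}^2)+\bar\alpha_{j,x}^2(1-\beta_{j,x}^2).$$
Sum in $j$ and use \eqref{match} and \eqref{cost}. This gives
$$\tr T''\lesssim\iint\bigl(1-(1+F_w)^{-2}\bigr)w\dd x\dd\gamma+\sum_j\cE_j\lesssim\cD .$$

\subsection{The Hilbert--Schmidt norm}
For $Q\in\cQ_i$ let
$$T_Q=\int_Q\tilde w(x)\,(\chi_{i+2,x}e_x)\otimes(\chi_{i+2,x}e_x)\dd x,\qquad H_i=\sum_{Q\in\cQ_i}\|T_Q\|_{HS}^2 .$$
Then $H_{i_0}\lesssim\int\tilde w^2$. Any two points where $\tilde w>0$ eventually share a cube, so $\|T'\|_{HS}^2\leq\liminf H_i$ by Fatou's lemma. The next factor $\alpha_{i+3,x}\beta_{i+3,x}$ is the same for all $x$ in a cube of $\cQ_{i+1}$, and multiplication by it is a contraction. Hence
\begin{equation}\label{recursion}
H_{i+1}\leq H_i+\iint\tilde w(x)\tilde w(y)\,|\langle\chi_{i+2,x}e_x,\chi_{i+2,y}e_y\rangle|^2\dd x\dd y,
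\end{equation}
where $x,y$ range over pairs in the same cube of $\cQ_{i+1}$ and in different cubes of $\cQ_i$. For such pairs $\lambda=|x-y|$ lies in $[r_{i-1},r_{i+1}]$.

The inner product is an oscillatory integral with amplitude $g=\chi_{i+2,x}\chi_{i+2,y}|a|^2$. Its only possible critical point is $\tau_{xy}$, and this is nondegenerate. By stationary phase \cite[Theorems 7.7.1 and 7.7.5]{H}, for every $l$ its modulus is
$$\lesssim\lambda^{-d/2}\sum_{|\alpha|\leq2l}\lambda^{-|\alpha|/2}|\partial^\alpha g(\tau_{xy})|+\lambda^{-l}\|g\|_{C^{2l}}.$$
By \eqref{scales} and \eqref{match}, $|\partial^\alpha g|\lesssim\lambda^{|\alpha|/3}\bar\alpha_{i+2,x}\bar\alpha_{i+2,y}$. For large $l$ the last term therefore contributes $O(\int\tilde w^2)$ to the sum over $i$ of the integrals in \eqref{recursion}.

The main term vanishes unless $\tau_{xy}\in\supp a$. In that case $|t_y-t_x|\sim\lambda$, so $r_{j-1}<|t_y-t_x|\leq r_j$ for some $j$ with $|j-i|\leq1$. The cubes $Q\ni x$ and $Q'\ni y$ of $\cQ_{j-2}$ are then partners. Because of the factor $\beta_{j,Q}$, the main term vanishes if $b(Q,Q')$ is crowded. Otherwise its square is
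$$\lesssim\Delta_j^{-d}|b|\,\bar\alpha_{j,x}(\tau_b)^2\,\bar\alpha_{j,y}(\tau_b)^2 .$$
Each pair $x,y$ occurs for at most one $i$. Integrating with the help of \eqref{match}, and applying \eqref{cost}, we conclude that $\|T'\|_{HS}^2\lesssim\cD+\sum_j\cE_j\lesssim\cD$. This proves \eqref{local}.

\section{A single block of scales}\label{sec:block}
Fix $j$ and put $\Delta=\Delta_j$, $\rho=r_{j-30}$ and $\rho_0=r_{j-40}$. Let $\theta$ be a dyadic cube of slopes with side $1/\rho_0$ and centre $\tau_\theta$, and let $\mathbf{J}$ be an interval of length $8r_j$. In this section the weight is
$$W(x)=w_j(x,\tau_\theta)\one_{\mathbf{J}}(t_x),$$
and we write $\nu_\delta=\nu_\delta[W]$, $F=F_W$ and $\mathrm{d}m=W(x)\dd x\dd\tau$. For $\tau\in3\theta$ we have $W\sim w_j(\cdot,\tau)\one_{\mathbf{J}}$, and hence
\begin{equation}\label{W}
W(x+(z,0))\sim W(x)\quad(|z|\leq1),\qquad\nu_0(x,\tau;0,\rho_0)\lesssim1 .
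\end{equation}
For the second bound, note that $\kappa_j\leq(1+f)^{-2}$ on a segment of height $\rho_0$ that carries $w$-mass $f$.

We use the widths $\delta_k=4^{h_k}$, where $h_k=\lfloor2^{-k}q^{j-60}\rfloor$. Note that $\delta_0\ll\rho_0$. The letter $L$ ranges over powers of two with $L\geq L_0$. Here $L_0$ is a large power of two, on which implicit constants do not depend. For each $L$ choose $k(L)$ uniformly at random among the integers in $(L^2,2L^2]$. \emph{When $L$ is understood, $\delta$ means $\delta_{k(L)}$.} Take also a randomly translated dyadic grid in the $v$ variable, and let $A_u$ denote averaging over its cells of side $u$. All random choices are independent. Define
\begin{align*}
E&=\int_{\tau\in\theta}\min\bigl(\nu_\Delta(x,\tau;r_{j-1}/2,\infty),1\bigr)\dd m,\\
D&=\int_{\tau\in3\theta}\min\bigl(\nu_0(x,\tau;\rho_0,\infty),1\bigr)\dd m,\\
N_L&=\E\sum_{u\in\{4\delta,\,5\delta_0\}}\int_{\tau\in3\theta}\min\bigl(\nu_u(x,\tau;r_{j-31},\infty),1\bigr)\dd m,\\
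R_L&=\E\int_\theta\int\psi(A_\delta F)\,\one\bigl\{A_\delta F\geq L^2A_{4\Delta}F,\ A_{4\Delta}F\leq2^{-L}\bigr\}\dd v\dd\tau .
\end{align*}

\begin{proposition}\label{prop:block}
We have
$$E\leq C_{L_0}D+C\sum_L\bigl(L^{-1/4}N_L+L^{-3}R_L\bigr)+C\frac{\delta_0}{\Delta}\int_\theta\int\psi(F)\dd v\dd\tau .$$
\end{proposition}

When we sum over $j$, the terms $D$ and $R_L$ will telescope and the terms $N_L$ will be absorbed. The proof has two parts. We first show that pairs of points lying in very thin tubes of small density are accounted for by $D$. We then show that the energy in tubes of width $\Delta$ gives rise to a comparable amount of such pairs.

\subsection{Couples}
Choose a residue class modulo $3$ at random, and a further randomly translated dyadic grid on $\R$. If $s$ is in the chosen class, the first and last three-eighths of a grid interval of length $2^s$ form a \emph{couple} of scale $s$. If $t$ lies in a member of such a couple, we call that member $J_s$ and the other one $J_s'$. Otherwise we set $J_s=J_s'=\emptyset$. For a point $x$ these sets refer to $t=t_x$. They have the following properties.
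\begin{enumerate}
\item[(a)] $2^{s-2}\leq|t-t'|\leq2^s$ for $t'\in J_s'$.
\item[(b)] The sets $J_s'$ are disjoint, and $J_{s'}'\subset J_s$ whenever $s'<s$ and $J_s\neq\emptyset$.
\item[(c)] Each $t'\neq t$ belongs to $\bigcup_sJ_s'$ with probability at least $1/36$.
\end{enumerate}
For (c), consider an $s$ with $2^{-s}|t-t'|\in[1/3,2/3]$. Outside Lemma \ref{lem:dom}, only scales with $2^s\geq\rho/3$ are used.

For fixed $x$ let $y_s(\tau)=\nu_0(x,\tau;J_s')$, and let $\bar y_s(\tau,u)$ be the average of $y_s$ over $B(\tau,2^{-s}u)$. By (a) and a change of variables,
\begin{equation}\label{pencil}
\bar y_s(\tau,u)\lesssim\nu_u(x,\tau;J_s')\lesssim\bar y_s(\tau,4u).
\end{equation}
The same holds with any other weight in place of $W$. An \emph{$(s,u)$-cube} is a standard dyadic cube of slopes with side $2^{-s}u$. By \eqref{scales}, all cubes of this kind that occur below lie in $3\theta$.

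\begin{lemma}[One scale dominates]\label{lem:dom}
Let $\nu$ be an absolutely continuous, compactly supported measure on $\R$ of mass $\mu$, and let $R>0$. There is an interval $K$, with $|K|\leq R$ or $\nu(K)\leq\mu/10$, that has the following property. For each $t\notin K$, with probability $\gtrsim1$ there is an $s$ with $2^s\geq R/3$ and $\nu(J_s')\gtrsim\mu$.
\end{lemma}

\begin{proof}
Let $K_0$ be a shortest interval of mass $\mu/40$, and let $K$ be its neighbourhood of radius $\max(|K_0|,R/3)$. If $|K|>R$, then $K$ is covered by four intervals shorter than $K_0$, so $\nu(K)\leq\mu/10$. Let $t\notin K$. By (c), with probability $\gtrsim1$ the sets $J_s'$ cover a fixed proportion of the mass of $K_0$. By (a), only $O(1)$ of them meet $K_0$, and these have $2^s\geq R/3$.
\end{proof}

\begin{lemma}[Selection]\label{lem:select}
Fix $x$ and a power of two $u$. For finitely many powers of two $\mu$, let $W_\mu\leq W$ be weights. Let $S_\mu$ be a set of slopes, at each of which $\nu_u[W_\mu](x,\tau;J_s')\gtrsim\mu$ for some $s$. Then there is a family of distinct $(s,u)$-cubes $I$, with $s$ depending on $I$, carrying labels $\mu(I)$ and functions
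$$0\leq U_I(\tau)\leq\nu_0[W_{\mu(I)}](x,\tau;J_s')\one_I(\tau),$$
with the following properties. The mean of $U_I$ on $I$ is $c\mu(I)$ for a small constant $c$; the cube $9I$ meets $S_{\mu(I)}$; cubes with the same label are disjoint; and
$$\sum_\mu\mu|S_\mu|\lesssim\sum_I\int U_I .$$
\end{lemma}

\begin{proof}
By \eqref{pencil}, each $\tau\in S_\mu$ lies in $9I$ for some $(s,u)$-cube $I$ on which $\nu_0[W_\mu](x,\cdot\,;J_s')$ has mean at least $c\mu$. For each $\mu$ keep the maximal such cubes. Their total measure is $\gtrsim|S_\mu|$. Label each cube by the largest $\mu$ for which it was kept, and let $U_I$ be the appropriate multiple of the displayed upper bound.
\end{proof}

The next lemma is our form of Besicovitch's argument. By \eqref{W} there is a constant $C_0$ such that, for $\tau\in3\theta$, the inequality $F>C_0$ implies $\nu_0(x,\tau;\rho_0,\infty)\geq1$. Let $M$ be the Hardy--Littlewood maximal operator in $v$, and let $\cB$ be the set of flags with $\tau\in3\theta$ and $MF>2C_0$. By the weak-type inequality,
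\begin{equation}\label{bad}
m(\cB)\lesssim\int_{3\theta}\int F\one_{\{F>C_0\}}\dd v\dd\tau\leq D .
\end{equation}

\begin{lemma}[Truncation]\label{lem:trunc}
Fix $x$, and let $I$ be an $(s,u)$-cube with $u\geq1$. There is a function $\beta$ on $I$ that is constant on $(s,1)$-cubes and satisfies
$$0\leq\beta\lesssim1,\qquad\int_I\beta=\min\Bigl(\int_Iy_s,|I|\Bigr),\qquad\beta(\tau)\lesssim y_s(\tau)\ \text{ if }(x,\tau)\notin\cB .$$
\end{lemma}

\begin{proof}
By \eqref{pencil} there is $C_1\geq1$ such that, if $y_s$ has mean greater than $C_1$ on a cube, then $(x,\tau)\in\cB$ for every $\tau$ in that cube. If $I$ is such a cube, take $\beta=1$. Otherwise replace $y_s$ by its averages on $(s,1)$-cubes, which are comparable to $y_s$ by \eqref{W}. Take the good part of its Calder\'on--Zygmund decomposition at height $C_1$, and multiply by a suitable constant in $[0,1]$.
\end{proof}

\subsection{Pairs in thin tubes}
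For a set $\cP$ of triples $(x,\tau,s)$ write
$$\Pi(\cP)=\sum_s\int\one_{\cP}\,y_s\dd m .$$
Let $\cP_L$ be the set of triples with $\tau\in2\theta$ and
$$2^{-4L}\leq\max\bigl(\nu_{3\delta}(x,\tau;J_s),\ \nu_{3\delta}(x,\tau;J_s')\bigr)\leq2^{-L/4}.$$

\begin{proposition}\label{prop:thin}
We have $\E\sum_L\Pi(\cP_L)\lesssim D+\sum_LL^{-1}N_L$.
\end{proposition}

\begin{proof}
We may assume that distinct values of $L$ differ by a factor of at least $32$. Each of the two orderings of a couple $\{J,J'\}$ contributes the measure $F_{W\one_J}F_{W\one_{J'}}\dd v\dd\tau$ to $\Pi$. At the cost of a factor $2$, we may therefore keep only the triples with
\begin{equation}\label{light}
\nu_{3\delta}(x,\tau;J_s)\leq\nu_{3\delta}(x,\tau;J_s').
\end{equation}
If $(x,\tau,s)$ is such a triple and $|\tau'-\tau|\leq2\cdot2^{-s}\delta$, then (b) and \eqref{pencil} give
\begin{equation}\label{lacunary}
\sum_{s'\leq s}\bar y_{s'}(\tau',\delta)\lesssim\nu_\delta(x,\tau';J_s\cup J_s')\lesssim\nu_{3\delta}(x,\tau;J_s')\leq2^{-L/4}.
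\end{equation}

\emph{Step 1: tame cubes.} Let $B_x=\{\tau\in3\theta:\nu_{5\delta_0}(x,\tau;r_{j-31},\infty)>1\}$, so that $\int|B_x|W(x)\dd x\leq N_L$. Call an $(s,\delta_0)$-cube meeting $2\theta$ \emph{tame} if at most half of it lies in $B_x$. By \eqref{pencil} and (b),
\begin{equation}\label{tame}
\int\sum_s\sum_{I\text{ tame}}\Bigl(\int_{5I}y_s\Bigr)W(x)\dd x\lesssim\int\int_{3\theta\setminus B_x}\sum_s\nu_{5\delta_0}(x,\tau;J_s')\dd\tau\,W(x)\dd x\leq N_L .
\end{equation}
The union of the cubes that are not tame has measure at most $2|B_x|$. Consider the kept triples in $\cP_L$ whose $(s,\delta_0)$-cube is not tame. By \eqref{lacunary}, applied with the largest scale present, the means of $y_s$ on their $(s,\delta)$-cubes sum to $O(2^{-L/4})$ at every slope. These triples therefore have $\Pi$-measure $O(2^{-L/4}N_L)$, and we discard them.

\emph{Step 2: stability.} Let $[z]=\min(1,\max(z,2^{-5L}))$. Call a triple \emph{$k$-stable} if $[\bar y_s(\tau,u)]$ varies by at most a factor $C_2$ for $\delta_k^{1/2}\leq u\leq100\delta_k$, where $C_2$ is a large constant. Let $\mathcal{U}_L$ be the set of triples that are not $k(L)$-stable and have $\tau\in3I$ for some tame $(s,\delta_0)$-cube $I$. We claim that
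\begin{equation}\label{unstable}
\E\,\Pi(\mathcal{U}_L)\lesssim L^{-1}N_L .
\end{equation}

If $h_k=0$, every triple is $k$-stable by \eqref{W}. For the other $k$ we use the usual $3^d$ shifted dyadic grids, and the martingales $(M_l)$ formed by the averages of $y_s$ in these grids, started at side $2^{-s}\delta_0$. Up to constants, an average over a ball is bounded below by each of these martingales at a comparable scale, and above by the largest of them at a comparable scale. Hence, if a triple is not $k$-stable, one of the martingales crosses one of the $5L$ dyadic intervals in $[2^{-5L},1]$ during the generations
$$s-2h_k-C\leq l\leq s-h_k+C.$$
Since $h_k\geq2h_{k+1}$, these ranges have bounded overlap.

On each starting cube, $1/M_l$ is a nonnegative supermartingale for the normalised measure $y_s\dd\tau$. By Dubins's inequality \cite{Du}, it has $i$ or more upcrossings of a given interval $[z,2z]$ with probability at most $2^{-i}$. Thus the mean number of unstable $k$ is $O(L)$. There are $L^2$ possible values of $k(L)$, so \eqref{unstable} follows from \eqref{tame}.

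Let $\cP_L'$ be what remains of $\cP_L$ after we also discard $\mathcal{U}_L$. By \eqref{pencil} and stability, its triples satisfy
\begin{equation}\label{stable}
\bar y_s(\tau,u)\sim\nu_{3\delta}(x,\tau;J_s')\in[2^{-4L},2^{-L/4}],\qquad\delta^{1/2}\leq u\leq100\delta .
\end{equation}

\emph{Step 3: bounded substitutes.} Fix $x$, and write $h(L)=h_{k(L)}$, which is nonincreasing in $L$. For each $(s,\delta)$-cube $I$ containing a slope $\tau$ with $(x,\tau,s)\in\cP_L'$, select an $(s,\delta)$-cube in $3I$ on which $y_s$ has the largest mean. Let $\Omega_{s,L}$ be the union of the selected cubes. Let $z_{s,L}$ equal the mean of $y_s$ on each of them, and $0$ elsewhere. Put
$$V(x)=\sum_{s,L}\int z_{s,L},\qquad\text{so that}\qquad\sum_L\Pi(\cP_L')\lesssim\int V(x)W(x)\dd x .$$
By \eqref{stable} and \eqref{lacunary},
\begin{equation}\label{z}
2^{-4L}\lesssim z_{s,L}\quad\text{and}\quad\sum_{s'\leq s}z_{s',L}\lesssim z_{s,L}\quad\text{on }\Omega_{s,L},\qquad\sum_sz_{s,L}\lesssim2^{-L/4}\quad\text{everywhere}.
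\end{equation}

Divide $\Omega_{s,L}$ into $(s,\delta^{1/2})$-cubes, and discard those on which the mean of $y_s$ exceeds $C_3z_{s,L}$. If the constant $C_3$ is large, every slope in a discarded cube gives a triple in $\mathcal{U}_L$. Indeed, \eqref{lacunary} and \eqref{stable} show that $\bar y_s(\cdot,\delta)\lesssim z_{s,L}$ there. On the other cubes apply Lemma \ref{lem:trunc}. This produces a function $\beta_{s,L}$, supported in $\Omega_{s,L}$. In terms of dyadic generations:
\begin{itemize}
\item $\Omega_{s,L}$ is a union of cubes of generation $s-2h(L)$;
\item the averages of $\beta_{s,L}$ on cubes of generation $s-h(L)$ are at most $C_3z_{s,L}$;
\item $\beta_{s,L}$ is constant on cubes of generation $s$.
\end{itemize}

Let $\tilde\beta_{s',L'}$ be obtained from $\beta_{s',L'}$ by setting it to zero on every $\Omega_{s,L}$ with $L<L'$ and $s\leq s'+h(L)$. For such indices $s-2h(L)\leq s'-h(L')$. By \eqref{z}, the mass removed on account of a given $\Omega_{s,L}$ is therefore
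$$\lesssim\sum_{L'\geq32L}\sum_{s'}\int_{\Omega_{s,L}}z_{s',L'}\lesssim2^{-8L}|\Omega_{s,L}|\lesssim2^{-4L}\int z_{s,L}.$$
Hence $G=\sum_{s,L}\tilde\beta_{s,L}$ satisfies
\begin{equation}\label{first}
\int G\dd m\geq\frac12\int VW\dd x-\sum_L\Pi(\mathcal{U}_L).
\end{equation}
For fixed $s$, the functions $\tilde\beta_{s,L}$ have disjoint supports. So $G\lesssim\sum_sy_s\leq\nu_0(x,\tau;\rho_0,\infty)$ outside $\cB$, and \eqref{bad} gives
\begin{equation}\label{min}
\int\min(G,1)\dd m\lesssim D .
\end{equation}

\emph{Step 4: the second moment.} We claim that $\int G^2\dd\tau\lesssim V(x)$. Consider a product $\tilde\beta_{s,L}\tilde\beta_{s',L'}$. If $s'\leq s-h(L)$, then
$$\int\beta_{s,L}\beta_{s',L'}\lesssim\int z_{s,L}\beta_{s',L'}.$$
Since $\sum_{s,L}z_{s,L}\lesssim1$, these terms sum to $O(V)$. The same goes for the terms with $s\leq s'-h(L')$. Among the remaining terms, those with $L\neq L'$ vanish by construction. Finally, if $L=L'$ and $s-h(L)<s'\leq s$, then $\Omega_{s,L}$ is a union of cubes of generation $s'-h(L)$, and so
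$$\int\beta_{s,L}\beta_{s',L}\lesssim\int_{\Omega_{s,L}}\beta_{s',L}\lesssim\int_{\Omega_{s,L}}z_{s',L}.$$
By \eqref{z} these terms also sum to $O(V)$, which proves the claim.

For $0<\eta<1$ we have $\eta G\leq\min(G,1)+\eta^2G^2$. Taking $\eta$ to be a small constant, and using \eqref{first} and \eqref{min}, we obtain $\int VW\lesssim D+\sum_L\Pi(\mathcal{U}_L)$. An application of \eqref{unstable} completes the proof.
\end{proof}

We shall exhibit mass in $\cP_L$ in the following way.

\begin{lemma}\label{lem:feed}
Fix $L$. Suppose that, for each $x$ and each outcome of the random choices, we are given functions $0\leq U_s\leq y_s$. Let $\bar U_s$ be their averages on $(s,\delta)$-cubes. Suppose that $\sum_s\bar U_s\lesssim L2^{-L/2}$, and that wherever $\bar U_s(\tau)>0$,
$$\tau\in2\theta,\qquad\bar U_s(\tau)\gtrsim2^{-3L},\qquad\nu_{4\delta}(x,\tau;0,\rho)\lesssim L^32^{-L}.$$
Then $\E\sum_s\int U_s\dd m\leq\E\,\Pi(\cP_L)+CL2^{-L/4}N_L$.
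\end{lemma}

\begin{proof}
On a cube where $\bar U_s>0$, the lower bound in the definition of $\cP_L$ holds by \eqref{pencil}. If the upper bound fails at some point of the cube, then $\nu_{4\delta}(x,\tau)\gtrsim2^{-L/4}$ on the whole cube. By the last hypothesis, $\nu_{4\delta}(x,\tau;\rho,\infty)\gtrsim2^{-L/4}$ there. The flags with this property have expected $m$-measure $O(2^{L/4}N_L)$, and it remains to use the bound on $\sum_s\bar U_s$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:block}}
For $\tau\in\theta$ and a cell $\mathbf{c}$ of the $v$-grid, consider the tube $\{x:x'-t_x\tau\in\mathbf{c}\}$. Let $\nu_{\mathbf{c}}$ be the image under $x\mapsto t_x$ of the measure $|\mathbf{c}|^{-1}W\dd x$ on this tube. A given ball of radius $\Delta$ lies in a single cell of side $4\Delta$ with probability $2^{-d}$. Hence
$$E\lesssim\E\int_\theta\sum_{\mathbf{c}}e(\mathbf{c},\tau)\dd\tau,\qquad e(\mathbf{c},\tau)=|\mathbf{c}|\int\min\bigl(\nu_{\mathbf{c}}\{t':|t'-t|\geq r_{j-1}/2\},1\bigr)\dd\nu_{\mathbf{c}}(t),$$
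where the sum is over cells of side $4\Delta$. The \emph{level} of the tube is the power of two $\mu$ with $\mu/2<\nu_{\mathbf{c}}(\R)\leq\mu$. If $K$ is an interval with $|K|\leq r_{j-1}/4$, or with $\nu_{\mathbf{c}}(\R\setminus K)\gtrsim\mu$, then
\begin{equation}\label{outside}
e(\mathbf{c},\tau)\lesssim\mu\,|\mathbf{c}|\,\nu_{\mathbf{c}}(\R\setminus K).
\end{equation}
In the first case this is because each pair counted in $e$ has a member outside $K$.

\medskip
\noindent\textbf{Levels above $2^{-L_0}$.}
Tubes whose level exceeds a large constant lie in $\cB$, and contribute $O(D)$ by \eqref{bad}. Fix one of the $O(L_0)$ remaining levels $\mu>2^{-L_0}$. By Lemma \ref{lem:dom} with $R=r_{j-1}/4$, and by \eqref{outside}, it contributes $O(\mu\,\E m(S_\mu))$. Here $S_\mu$ is the set of flags with $\tau\in\theta$ and $\nu_{4\Delta}(x,\tau;J_s')\gtrsim\mu$ for some $s$. Lemma \ref{lem:select} provides disjoint cubes, to which we apply Lemma \ref{lem:trunc}. This gives $\mu\,m(S_\mu)\lesssim m(\cB)+D\lesssim D$.

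\medskip
\noindent\textbf{Levels in $(2^{-2L},2^{-L}]$.}
Divide $\theta$ into dyadic cubes $\omega$ of side $1/\rho$, with centres $\tau_\omega$. The density of $W$ close to $x$, at width $\delta$, is measured by
$$\phi(x,\omega)=\nu_{100\delta}(x,\tau_\omega;0,\rho).$$
Note that
\begin{equation}\label{phi}
\nu_{4\delta}(x,\tau;0,\rho)\lesssim\phi(x,\omega)\lesssim\nu_{200\delta}(x,\tau)\qquad\text{if }|\tau-\tau_\omega|\leq20\delta/\rho .
\end{equation}
Relative to $\mu$ and $\omega$, call $x$ \emph{dense} if $\phi(x,\omega)>L^3\mu$, \emph{sparse} if $\phi(x,\omega)<L^{-3}\mu$, and \emph{matched} otherwise. In a tube of level $\mu$ with $\tau\in\omega$, one of these classes carries at least a third of the mass. We treat them in turn.

\medskip
\noindent\emph{Dense points.}
We bound the sum over tubes of $\mu$ times the mass of the dense points, integrated over $\tau\in\theta$. In particular this accounts for the tubes in which dense points carry a third of the mass.

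Suppose a cell of side $\delta$ in $\mathbf{c}$ contains the intercept of a dense point. Assign to it the cell $\mathbf{c}'$ of side $\delta$, within distance $200\delta$, on which $A_\delta F$ is largest. Each $\mathbf{c}'$ is used $O(1)$ times. By \eqref{phi}, $A_\delta F\gtrsim L^3\mu$ on $\mathbf{c}'$, and so $\mu A_\delta F\lesssim L^{-3}\psi(A_\delta F)$ there. The cases with $\mathbf{c}'\subset\mathbf{c}$ therefore contribute $O(L^{-3}R_L)$ in expectation.

In the other cases the intercept is within $O(\delta_0)$ of the boundary of $\mathbf{c}$. For a given flag this has probability $O(\delta_0/\Delta)$. At dense points $\mu\lesssim L^{-3}\min(\nu_{200\delta}(x,\tau),1)$, so by \eqref{trivial} these cases contribute
$$O\Bigl(L^{-3}\frac{\delta_0}{\Delta}\int_\theta\int\psi(F)\dd v\dd\tau\Bigr).$$

\medskip
\noindent\emph{Sparse points.}
Suppose that sparse points carry a third of the mass. Consider the subtubes of side $\delta$ in which the sparse points have density at least $\mu/12$. Together they contain sparse mass at least $\mu|\mathbf{c}|/12$. In each of them, by \eqref{phi}, an interval of length $\rho$ carries sparse density $O(L^{-3}\mu)$. Apply Lemma \ref{lem:dom}, with $R=\rho$, to the sparse part of the subtube. At least half of that part lies outside the resulting interval $K$.

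Since $e(\mathbf{c},\tau)\leq\mu^2|\mathbf{c}|$, these tubes contribute $O(\E\sum_\mu\mu\,m(S_\mu))$. Now $S_\mu$ is the set of flags with $\tau\in\theta$ for which $x$ is sparse relative to $\mu$ and the cube $\omega\ni\tau$, and $\nu_\delta(x,\tau;J_s')\gtrsim\mu$ for some $s$. Apply Lemma \ref{lem:select} with $u=\delta$ and $W_\mu=W$, and let $U_s$ be the sum of the $U_I$ of scale $s$. Then $\sum_s\bar U_s\lesssim2^{-L}$, and $\bar U_s\gtrsim2^{-2L}$ on its support. Every selected cube lies within distance $15\delta/\rho$ of a slope in some $S_\mu$, so \eqref{phi} gives the last hypothesis of Lemma \ref{lem:feed}. The contribution is thus $O(\E\,\Pi(\cP_L)+L2^{-L/4}N_L)$.

\medskip
\noindent\emph{Matched points.}
Suppose that matched points carry a third of the mass. Fix $\omega$, and let $W_\mu$ be the restriction of $W$ to the points matched relative to $\mu$ and $\omega$. Then
\begin{equation}\label{overlap}
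\sum_\mu W_\mu\lesssim(\log L)\,W\one_{\{\phi(\cdot,\omega)\leq L^32^{-L}\}}.
\end{equation}
Apply Lemma \ref{lem:dom}, with $R=r_{j-1}/4$, to the matched part of the tube, and use \eqref{outside}. The dense points outside $K$ have already been accounted for. What remains is $O(\E\sum_\mu\mu\,m(S_\mu))$, where $S_\mu$ is now the set of flags with
$$\tau\in\omega,\qquad\phi(x,\omega)\leq L^32^{-L},\qquad\nu_{4\Delta}[W_\mu](x,\tau;J_s')\gtrsim\mu\ \text{ for some }2^s\geq r_{j-1}/12 .$$
Apply Lemma \ref{lem:select} with $u=4\Delta$, using only these scales. By \eqref{scales}, the cubes $I$ lie in $3\omega$. From each $U_I$ remove the $(s,\delta)$-cubes on which its mean is below $2^{-3L}$. This costs at most half of its integral. Remove also those on which its mean exceeds $2^{-L/2}$, and let $Y_\omega$ be the total $m$-integral lost in this second removal.

Sum what is left over $I$ and $\omega$, and divide by $3^d$. There are $L$ labels, so the resulting functions satisfy the hypotheses of Lemma \ref{lem:feed}. They therefore contribute $O(\E\,\Pi(\cP_L)+L2^{-L/4}N_L)$.

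It remains to bound $Y_\omega$. For $u>0$ let $\mathfrak{m}(u)$ be the $m$-measure of the flags with $\tau\in3\omega$, $\phi(x,\omega)\leq L^32^{-L}$ and $A_\delta F>u$. If $u\gtrsim2^{-3L/4}$, then by \eqref{phi} these flags have $\nu_{4\delta}(x,\tau;\rho,\infty)\gtrsim u$. Hence, when $u$ runs over a geometric progression of ratio $2$ in $[c2^{-3L/4},1]$,
\begin{equation}\label{layer}
\E\sum_\omega\sum_uu\,\mathfrak{m}(u)\lesssim N_L .
\end{equation}

Let $\lambda$ be a power of two in $[2^{-3L/4},2^{-L/2}]$. Consider the maximal dyadic subcubes of $I$, of side at least $2^{-s}\delta$, on which $U_I$ has mean greater than $\lambda$. They cover the cubes lost in the second removal. They are proper subcubes of $I$, so the mean on each is at most $2^d\lambda$. By \eqref{pencil}, for every slope $\tau$ in such a cube, the intercept of $(x,\tau)$ belongs to the set $H_{\mu(I)}(\tau)$ defined as follows: $H_\mu(\tau)$ is the union of the cells of side $\delta$ throughout which $M(A_\delta F_{W_\mu})>c\lambda$. By the weak-type inequality,
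$$\lambda|H_\mu(\tau)|\lesssim\int F_{W_\mu}\one_{\{A_\delta F>c\lambda/2\}}\dd v .$$
Cubes with the same label are disjoint. Splitting according to whether $A_\delta F\leq L^{1/2}\lambda$, and then using \eqref{overlap}, we get
$$Y_\omega\lesssim\lambda\sum_\mu\Bigl(L^{1/2}\lambda\int_{3\omega}|H_\mu(\tau)|\dd\tau+\mathfrak{m}(L^{1/2}\lambda)\Bigr)\lesssim L^{1/2}(\log L)\,\lambda\,\mathfrak{m}(c\lambda/2)+L\lambda\,\mathfrak{m}(L^{1/2}\lambda).$$
The left-hand side does not depend on $\lambda$. Averaging over the $\sim L$ values of $\lambda$ and using \eqref{layer} gives
$$\E\sum_\omega Y_\omega\lesssim L^{-1/2}(\log L)N_L\lesssim L^{-1/4}N_L .$$

Proposition \ref{prop:block} follows on summing the three cases over $L$ and applying Proposition \ref{prop:thin}. \qed

\section{Summing the blocks}\label{sec:sum}
We now prove Theorem \ref{thm:geo}. Fix $j_1$ and let $\cE=\sum_{j_0\leq j\leq j_1}\cE_j$, which is finite. Multiply the inequality of Proposition \ref{prop:block} by $e^{-|\tau_\theta|}$. Sum it over $\theta$ and over the intervals $\mathbf{J}$ of length $8r_j$ in the random grid of Section \ref{sec:tubes}, take expectations, and sum over $j_0+30\leq j\leq j_1$. Up to an error $O(\cD)$ from the omitted $j$, the left-hand side dominates $\cE$. The last term on the right sums to $O(\cD)$, since $\sum_jr_{j-40}/r_{j-2}<\infty$. We consider the other three.

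\medskip
\noindent\textbf{The terms $D$.}
For a flag put $b_i=\nu_0[w](x,\tau;0,r_i)$. Then
$$\sum_j\frac{\min(b_{j+1}-b_{j-40},1)}{(1+b_{j-40})^2}\lesssim\sum_j\int_{b_{j-40}}^{b_{j+1}}\frac{\mathrm{d}b}{(1+b)^2}\lesssim\min(F_w,1).$$
Integration against $w\dd x\dd\gamma$ shows that the terms $D$ sum to $O(\cD)$.

\medskip
\noindent\textbf{The terms $N_L$.}
By \eqref{several} with $i=j-30$, they sum to $O(\cE)$ for each $L$.

\medskip
\noindent\textbf{The terms $R_L$.}
Put
$$\Gamma_j(u)=\E\sum_{|\mathbf{J}|=8r_j}\iint\psi(A_uF_{w_j\one_{\mathbf{J}}})\dd v\dd\gamma,\qquad\Gamma_j=\Gamma_j(4\Delta_j).$$
By convexity, $\Gamma_j(u)$ is nonincreasing in $u$ and is at most $\cD$. For $s\leq1/4$ and $t\geq2s$ we have
$$\psi(t)\lesssim\psi(t)-\psi(s)-\psi'(s)(t-s),$$
and the right-hand side is nonnegative for all $s,t\geq0$. We apply this with $t=A_\delta F_{w_j\one_{\mathbf{J}}}$ and $s=A_{4\Delta_j}F_{w_j\one_{\mathbf{J}}}$, recalling that $F_W\sim F_{w_j\one_{\mathbf{J}}}$. The linear term integrates to zero. So for given $j$ and $L$ the terms $R_L$ sum to $O(\Gamma_j(\delta_{2L^2})-\Gamma_j)$.

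Let $i=j-20L^2$. For the $O(L^2)$ values of $j$ with $i<j_0$ we use the bound $\cD$. For the others, $4\Delta_i\leq\delta_{2L^2}$ because $q^8>2$. Divide each $\mathbf{J}$ into grid intervals of length $8r_i$, and use
$$\psi\Bigl(\sum_la_l\Bigr)\leq\sum_l\psi(a_l)+2\sum_la_l\min\Bigl(\sum_{l'\neq l}a_{l'},1\Bigr),$$
which holds because $\psi(t)/t$ is $1$-Lipschitz and at most $2$. Since $w_j\leq w_i$, this gives
$$\Gamma_j(\delta_{2L^2})\leq\Gamma_j(4\Delta_i)\leq\Gamma_i+C\,\E\iint\min\bigl(\nu_{4\Delta_i}[w_j](x,\tau;\mathbf{J}_j(x)\setminus\mathbf{J}_i(x)),1\bigr)w_j\dd x\dd\gamma .$$
The probability that $t_x$ is within $r_{i-1}$ of an endpoint of $\mathbf{J}_i(x)$ is at most $r_{i-1}/r_i$. We use \eqref{trivial} on this event and \eqref{several} off it, and obtain
$$\Gamma_j(\delta_{2L^2})-\Gamma_j\leq\Gamma_i-\Gamma_j+C(\cE_i+\dots+\cE_j)+C\frac{r_{i-1}}{r_i}\cD .$$
The differences $\Gamma_i-\Gamma_j$ telescope, leaving at most $20L^2$ positive terms. Hence the terms $R_L$ sum to $O(L^2(\cD+\cE))$.

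\medskip
Altogether,
$$\cE\leq C_{L_0}\cD+C\sum_{L\geq L_0}(L^{-1/4}+L^{-1})\,\cE .$$
The sum is over powers of two, and $C$ does not depend on $L_0$. For large $L_0$ the last term may therefore be absorbed into the left-hand side. Letting $j_1\to\infty$ proves Theorem \ref{thm:geo}, and with it Theorems \ref{thm:psi} and \ref{thm:sphere}. \qed

\section{Failure of the reverse inequality for \texorpdfstring{$p<1$}{p<1}}\label{sec:reverse}
Here $S=\mathbb{S}^{n-1}$, $0<p<1$, and distances are euclidean. Implicit constants depend only on $n$ and $p$. For $\Omega\subset S$ let $T_{w,\Omega}$ be the operator on $L^2(\Omega)$ with quadratic form $\int|\widehat{g\mathrm{d}\sigma}|^2w$, and write $\Theta(T)=\tr T^p$. Taking $(g_j)$ to be an eigenbasis, we see that Theorem \ref{thm:reverse} follows if $\Theta(T_{w,S})/\|Xw\|_p^p$ can be made arbitrarily small.

We use three facts about $\Theta$. First, it is subadditive on positive operators \cite{Mc}. Second, by concavity, $\Theta(T_{w,\Omega})\leq\sum_i\Theta(T_{w,\Omega_i})$ for any partition $(\Omega_i)$ of $\Omega$. Third, suppose that $B$ has kernel $f(x)g(\xi)e^{iu(x)\cdot z(\xi)}$, where $u$ and $z$ are $\R^n$-valued and bounded by $O(1)$. Then
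\begin{equation}\label{rank}
\Theta(B^*B)\lesssim(\tr B^*B)^p .
\end{equation}
Indeed, expanding the exponential writes $B$ as a sum of rank-one operators with norms at most $\|f\|_2\|g\|_2\,C^{|\alpha|}/\alpha!$.

\subsection{A weight that couples many directions}
Let $D$ be a large integer. Choose $\xi_1,\dots,\xi_D\in S$ generically, so that no nontrivial integer combination of them is orthogonal to any $\xi_i$. Let $\Phi_l$ be the $1$-periodic Fej\'er kernel of order $l$, and put
$$w_0(x)=\one_{B(0,R)}(x)\prod_{i=1}^D\Phi_l(\xi_i\cdot x).$$
We take $l$ large in terms of $D$, and then $R$ large. Let $K$ be the union of the caps of radius $1/R$ about the $\xi_i$. Let $K^+$ be the union of the open caps of radius $C_0/R$ about the points $\pm\xi_i$, where $C_0=C_0(n)$ is large.

The product in $w_0$ is a trigonometric polynomial with constant term $1$, and none of its other frequencies is orthogonal to any $\xi_i$. Hence $Xw_0(\omega,v)\geq R$ for $\omega\in K$ and $|v|\leq R/2$, and so
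\begin{equation}\label{lower}
\int_K\int(Xw_0)^p\dd v\dd\omega\gtrsim DR^p .
\end{equation}
Similarly $\int w_0\lesssim R^n$ and $\int|e^{2\pi i\xi_i\cdot x}-1|^2w_0\lesssim R^n/l$.

For $\xi$ in the cap about $\pm\xi_i$, put $z(\xi)=\xi\mp\xi_i$ and write
$$w_0(x)^{1/2}e^{-2\pi ix\cdot\xi}=w_0(x)^{1/2}e^{-2\pi ix\cdot z(\xi)}+w_0(x)^{1/2}(e^{\mp2\pi ix\cdot\xi_i}-1)e^{-2\pi ix\cdot z(\xi)}.$$
Apply \eqref{rank} to the first kernel on all of $K^+$, and to the second on each cap separately. The quasi-triangle inequality in the Schatten class of exponent $2p$ gives
\begin{equation}\label{upper}
\Theta(T_{w_0,K^+})\lesssim(DR)^p+C_D(R/l)^p\lesssim D^pR^p .
\end{equation}

\subsection{Suppressing the other directions}
The \emph{shadow} of a set in direction $\omega$ is its orthogonal projection onto $\langle\omega\rangle^\perp$.

\begin{lemma}[Venetian blinds]\label{lem:blind}
There is a constant $C_K$ with the following property. For every $\eta>0$ there is a probability measure $\mu$, supported in a ball of radius $O(1)$, whose projections in the directions of $K$ have density at most $C_K$, while some neighbourhood of $\supp\mu$ has shadow of measure at most $2\eta$ in every direction outside $K^+$.
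\end{lemma}

\begin{proof}
Call a unit vector $e$ \emph{admissible} if $|e\cdot\xi_i|>2/R$ for all $i$. Then $|e\cdot\omega|\geq1/R$ for $\omega\in K$. Now let $\omega\notin K^+$. A random unit vector orthogonal to $\omega$ fails to be admissible with probability
$$\lesssim\sum_i\bigl(R\operatorname{dist}(\omega,\{\pm\xi_i\})\bigr)^{-1}\leq C_0^{-1}+o(1)\qquad(R\to\infty).$$
So $\omega$ is orthogonal to an admissible vector. Tilting this vector slightly towards $\pm\omega$ gives an arc of admissible vectors that contains a normal to every direction near $\omega$. By compactness, finitely many arcs serve for all $\omega\notin K^+$. Traversing them in small steps, we obtain admissible vectors $e_0,\dots,e_k$ with $\min_i|e_i\cdot\omega|\leq\eta$ for every $\omega\notin K^+$. The angles $\varphi_i$ between $e_{i-1}$ and $e_i$ have a sum that is bounded independently of $\eta$.

Begin with a unit $d$-dimensional cube normal to $e_0$. At stage $i$, cut the current cubes into very small congruent cubes. Rotate each about its centre through the angle $\varphi_i$, so that it becomes normal to $e_i$, and shrink it by the factor $(1+CR\varphi_i)^{-1}$. Projection along $\omega\in K$ onto $\langle e_{i-1}\rangle^\perp$ has norm $O(R)$. So, for suitable $C$, the shadow in direction $\omega$ of each new cube lies inside that of the small cube it replaces. These shadows therefore never overlap. The total area stays between $\prod_i(1+CR\varphi_i)^{-d}$ and $1$, and the product is bounded below independently of $\eta$. Normalised area on the final stage thus has projections bounded by some $C_K$ in the directions of $K$.

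In any direction $\omega$, the shadow of stage $i$ has measure at most $|e_i\cdot\omega|$. If the later cuts are fine enough, the final stage lies in a neighbourhood of stage $i$ whose shadows are larger by at most $\eta$.
\end{proof}

Let $\Lambda$ be very large, and let $N=\lfloor c\Lambda^d/(C_KR^d)\rfloor$ with $c$ a small constant. Choose $x_1,\dots,x_N$ independently with law $\mu$, and set
$$w(x)=\sum_{i=1}^Nw_0(x-\Lambda x_i).$$
For $\omega\in K$, the shadow of a given ball $B(\Lambda x_i,R)$ misses those of all the others with probability at least $1/2$. By \eqref{lower}, we may fix the $x_i$ so that $\|Xw\|_p^p\gtrsim NDR^p$. Translating the weight conjugates the operator by a unitary, so \eqref{upper} and subadditivity give $\Theta(T_{w,K^+})\lesssim ND^pR^p$.

Divide $S\setminus K^+$ into $O(\Lambda^{d/2})$ pieces of diameter at most $\Lambda^{-1/2}$. By Lemma \ref{lem:blind}, for each piece the support of $w$ is covered by $O(\eta\Lambda^{d/2})$ disjoint tubes, of width $\Lambda^{1/2}$ and length $O(\Lambda)$, parallel to a direction in that piece. After the usual parabolic rescaling, \eqref{rank} applies to each pair consisting of a piece and a tube. The traces of these operators sum to $O(NR^n)$. By H\"older's inequality,
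$$\Theta(T_{w,S\setminus K^+})\lesssim(\eta\Lambda^d)^{1-p}(NR^n)^p\lesssim\eta^{1-p}(C_KR^d)^{1-p}R^{np}N .$$
This is at most $N$ if $\eta$ was chosen small enough. Hence
$$\Theta(T_{w,S})\lesssim D^{p-1}\|Xw\|_p^p,$$
and Theorem \ref{thm:reverse} follows on taking $D$ large. \qed

\begin{thebibliography}{99}
\bibitem{BRV} J. A. Barcel\'o, A. Ruiz and L. Vega, \emph{Weighted estimates for the Helmholtz equation and some applications}, J. Funct. Anal. 150 (1997), 356--382.
\bibitem{BBGNO} J. Bennett, N. Bez, S. Guti\'errez, S. Nakamura and I. Oliveira, \emph{Mizohata--Takeuchi inequalities for orthonormal systems}, arXiv:2506.03783.
\bibitem{C} H. Cairo, \emph{A counterexample to the Mizohata--Takeuchi conjecture}, arXiv:2502.06137.
\bibitem{CFKOZZ} H. Cairo, I. Gottlieb Fenves, V. Kova\v{c}, I. Oliveira, D. Zakharov and R. Zhang, \emph{Power loss for the local Mizohata--Takeuchi estimate on smooth hypersurfaces}, arXiv:2611.22465.
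\bibitem{CZ} H. Cairo and R. Zhang, \emph{Power loss for the Mizohata--Takeuchi conjecture on $C^k$ convex hypersurfaces}, arXiv:2512.08064.
\bibitem{CIW} A. Carbery, M. Iliopoulou and H. Wang, \emph{Some sharp inequalities of Mizohata--Takeuchi-type}, Rev. Mat. Iberoam. 40 (2024), 1387--1418.
\bibitem{CT} A. Chang and X. Tolsa, \emph{Analytic capacity and projections}, J. Eur. Math. Soc. 22 (2020), 4121--4159.
\bibitem{Da} D. D\k{a}browski, \emph{Quantitative Besicovitch projection theorem for irregular sets of directions}, arXiv:2211.16911.
\bibitem{Du} L. E. Dubins, \emph{Rises and upcrossings of nonnegative martingales}, Illinois J. Math. 6 (1962), 226--241.
\bibitem{Fa} K. J. Falconer, \emph{Sets with prescribed projections and Nikodym sets}, Proc. London Math. Soc. 53 (1986), 48--64.
\bibitem{FS} R. L. Frank and J. Sabin, \emph{Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates}, Amer. J. Math. 139 (2017), 1649--1691.
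\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, second edition, Springer, 1990.
\bibitem{MO} H. Martikainen and T. Orponen, \emph{Characterising the big pieces of Lipschitz graphs property using projections}, J. Eur. Math. Soc. 20 (2018), 1055--1073.
\bibitem{Ma} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.
\bibitem{Mc} C. A. McCarthy, \emph{$c_p$}, Israel J. Math. 5 (1967), 249--271.
\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces}, Acta Math. 190 (2003), 151--239.
\end{thebibliography}

\end{document}
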